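\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Diffusion limit by integration by parts]{Diffusion limit for a slow-fast standard map by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{abstract}
Blumenthal, De Simoi and Zhang showed that the slow variable of the map
$(x,z)\mapsto(x+\e^{-\alpha}\sin(2\pi x)+\e^{-(1+\alpha)}z,\ z+\e\sin(2\pi x))$
satisfies a central limit theorem when $\alpha>8$. We give a short proof, in which one integration by parts on the torus replaces both the standard pairs and the martingale approximation. The proof works for every $\alpha>2$. It also extends their limit theorem and their correlation estimate for the Chirikov standard map with parameter $L$ to $o(L)$ iterates.
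\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{The slow-fast standard map}

Fix $\alpha>0$. For small $\e>0$, let $G_\e$ be the map of the cylinder $\T^1\times\R$ given by
\[
G_\e(x,z)=\big(x+\e^{-\alpha}\sin(2\pi x)+\e^{-(1+\alpha)}z \ (\operatorname{mod} 1),\ z+\e\sin(2\pi x)\big).
\]
Each iterate changes $z$ by $\e\sin(2\pi x)$. If the successive values of $x$ were independent and uniform, the total change after $\e^{-2}$ iterates would be nearly Gaussian. The problem is to prove this when only the initial condition is random.

\subsection{Statement of results}

The substitution $z=\e^{1+\alpha}y$, $L=\e^{-\alpha}$ turns $G_\e$ into the Standard Map
\begin{equation}\label{eq:std}
F_L(x,y)=\big(x+y+L\sin(2\pi x),\ y+L\sin(2\pi x)\big),
\end{equation}
which we view as a map of $\T^2=\R^2/\Z^2$. The main result is the following.

\begin{thmA}\label{thm:diffusion}
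Let $\alpha>2$ and $a<b$. Let $(X,Z)$ be uniformly distributed on $\T^1\times[a,b]$, and let $Z^n_\e$ be the $z$-coordinate of $G_\e^n(X,Z)$. Put $N(\e)=\lfloor\e^{-2}\rfloor$. As $\e\to0$, the law of $Z_\e^{N(\e)}-Z$ converges weakly to $\Nc(0,\frac12)$.
\end{thmA}

It is a consequence of a limit theorem for $F_L$.

\begin{thmA}\label{thm:CLT}
Let $\phi:\T^1\to\R$ be $C^1$, with $\int\phi=0$ and $\sigma^2=\int\phi^2>0$. Let $N=N(L)$ be positive integers with $N\to\infty$ and $N/L\to0$ as $L\to\infty$. If $(X,Y)$ is uniformly distributed on $\T^2$, then the law of
\[
\frac1{\sqrt N}\sum_{k=0}^{N-1}\phi\circ F_L^k(X,Y)
\]
converges weakly to $\Nc(0,\sigma^2)$ as $L\to\infty$.
\end{thmA}

Here and below, a function on $\T^1$ is also regarded as a function on $\T^2$ depending only on $x$. The estimate behind Theorem~\ref{thm:CLT} contains the next result as a special case.

\begin{thmA}\label{thm:decay}
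For all $L\ge1$, $n\ge1$ and $C^1$ functions $\phi,\psi:\T^1\to\R$,
\[
\bigg|\int\psi\cdot\phi\circ F_L^n-\int\phi\int\psi\bigg|
\le 60\,\|\phi\|_{C^1}\|\psi\|_{C^1}\big(nL^{-1}+L^{-1/2}\big).
\]
\end{thmA}

\subsection{Discussion of the model and previous work}

\subsubsection*{The diffusion limit}
Theorems~\ref{thm:diffusion}--\ref{thm:decay} are due, in weaker form, to Blumenthal, De Simoi and Zhang \cite{BDZ}. They prove Theorem~\ref{thm:diffusion} for $\alpha>8$, Theorem~\ref{thm:CLT} for $N=o(L^{1/4})$, and Theorem~\ref{thm:decay} with a bound of order $(n-1)L^{-3/4}+L^{-1/2}$. (The condition $N\to\infty$, which is clearly necessary, is implicit there.) The statements above therefore contain all three of their theorems.

Their motivation is scattering by resonance in slow-fast systems, which corresponds to $\alpha=1$. That case involves $L^2$ iterates of $F_L$, and we do not reach it.

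\subsubsection*{The Standard Map}
Treating the successive angles as independent when $L$ is large is the random phase approximation of the physics literature \cite{Chi}. Before \cite{BDZ}, Blumenthal \cite{Blu} proved a finite-time correlation estimate for $F_L$, and a central limit theorem for compositions of standard maps with growing parameter. His results allow H\"older observables of both variables, which we do not consider. For fixed large $L$, proofs that $F_L$ has positive metric entropy are given in the recent preprints \cite{OAI,Sli}. None of these results is used here.

\subsubsection*{Background on the proof: Integration by parts}
The proof in \cite{BDZ} cuts the images of horizontal curves into three classes of measure pairs and a remainder, and tracks the mass exchanged between them. It then builds a filtration from these curves, approximates the Birkhoff sum by a martingale, and applies McLeish's central limit theorem.

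Our argument uses no cones, curves, distortion bounds or martingales. Let $x_n$ be the angle at time $n$, and let $J_n=Dx_n$ be its derivative in a fixed direction. We want to show that $h(x_n)$, for $h$ of mean zero, is almost orthogonal to products of functions of the earlier angles. If $H$ is a primitive of $h$, then
\[
h(x_n)=J_n^{-1}\,D[H(x_n)],
\]
which invites an integration by parts. The obstacle is that $J_n$ vanishes at folds. However, $J_n$ is roughly $p(x_0)\cdots p(x_{n-1})$, where $p(x)=2+2\pi L\cos(2\pi x)$. So we replace $J_n^{-1}$ by the smooth function
\[
W_n=\prod_{k=0}^{n-1}\frac{p(x_k)}{1+p(x_k)^2}.
\]
The key fact is that $|W_nJ_n|\le1$ on the whole torus, folds included. It implies that $W_nJ_n$ is within $2n/L$ of $1$ in mean, and it also controls the terms produced by differentiating $W_n$. The characteristic function of the Birkhoff sum then factorizes up to a small error.

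The conjugacy \eqref{eq:std}, the recurrence \eqref{eq:rec} and the reduction of Theorem~\ref{thm:diffusion} to Theorem~\ref{thm:CLT} follow \cite{BDZ}. So does the idea of asking for more expansion, of order $L^{1/2}$, at the last iterate than at the earlier ones. Integrating by parts against a regularized inverse derivative is a familiar device in Malliavin calculus (see e.g.\ \cite{NP}), and the geometric series in Lemma~\ref{lem:ibp} is analogous to the one obtained by iterating the Lasota--Yorke inequality \cite{LY}. Apart from calculus, the only result we rely on is L\'evy's continuity theorem: probability laws on $\R$ converge weakly to a given law if their characteristic functions converge pointwise to its characteristic function.

\subsubsection*{Plan for the paper}
Section~\ref{sec:prelim} shows that $W_n$ is an approximate inverse of $J_n$. Section~\ref{sec:corr} contains the integration by parts and the proof of Theorem~\ref{thm:decay}. Theorems~\ref{thm:CLT} and~\ref{thm:diffusion} follow in Sections~\ref{sec:clt} and~\ref{sec:diff}.

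\subsubsection*{Notation and conventions}
\begin{itemize}
\item We assume $L\ge1$ throughout.
\item Integrals over $\T^1=\R/\Z$ and $\T^2$ are taken with respect to Lebesgue probability measure.
\item For $g:\T^1\to\C$, we denote the uniform norm by $\|g\|$, and set $\|g\|_{C^1}=\max\{\|g\|,\|g'\|\}$.
\item Empty products equal $1$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The recurrence for the angles}

For $n\in\Z$ write $(x_n,y_n)=F_L^n(x,y)$, and regard $x_n$ as a smooth map $\T^2\to\T^1$. The map $F_L$ is a composition of two shears, so it preserves Lebesgue measure. Hence each $x_n$ is uniformly distributed: for continuous $g$,
\begin{equation}\label{eq:unif}
\int_{\T^2}g(x_n)=\int_{\T^1}g.
\end{equation}
By \eqref{eq:std} we have $y_n=x_n-x_{n-1}$, and therefore, modulo $1$,
\begin{equation}\label{eq:rec}
x_{-1}=x-y,\qquad x_0=x,\qquad x_{n+1}=2x_n+L\sin(2\pi x_n)-x_{n-1}.
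\end{equation}
Let $D=\partial_x+\partial_y$ and $J_n=Dx_n$. Each $J_n$ is a smooth real function on $\T^2$. With $p(x)=2+2\pi L\cos(2\pi x)$, differentiating \eqref{eq:rec} gives
\begin{equation}\label{eq:J}
J_{-1}=0,\qquad J_0=1,\qquad J_{n+1}=p(x_n)J_n-J_{n-1}.
\end{equation}

\subsection{An approximate inverse of $p$}

For $K\ge1$, define smooth functions on $\T^1$ by
\[
w_K=\frac{p}{K^2+p^2},\qquad w=w_1.
\]
We will only need $K=1$ and $K=\sqrt L$.

\begin{lem}\label{lem:w}
For every $K\ge1$:
\begin{enumerate}[(a)]
\item $\|w_K\|\le 1/(2K)$ and $\int|w_K'|\le 4/K$;
\item $\int|1-pw_K|\le K/L$ and $\int w_K^2\le 1/L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On $\R$, the function $t\mapsto t/(K^2+t^2)$ has maximum modulus $1/(2K)$ and total variation $2/K$. The claim follows because $p$ is monotone on $[0,\frac12]$ and on $[\frac12,1]$.

(b) From $(p-2)^2\le5(1+p^2)$ and $K\ge1$ we get $K^2+(p-2)^2\le6(K^2+p^2)$. Hence
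\[
\int\frac1{K^2+p^2}\le\int_0^1\frac{6\,dx}{K^2+(2\pi L)^2\cos^2(2\pi x)}
=\frac{6}{K\sqrt{K^2+(2\pi L)^2}}\le\frac1{KL}.
\]
Now use $1-pw_K=K^2/(K^2+p^2)$ and $w_K^2\le1/(K^2+p^2)$.
\end{proof}

\subsection{An approximate inverse of $J_n$}

For $n\ge0$ and $K\ge1$, put
\[
W_n=\prod_{k=0}^{n-1}w(x_k),\qquad \rho_n=W_nJ_n,\qquad
\rho_{n+1,K}=W_n\,w_K(x_n)\,J_{n+1}.
\]
Thus $\rho_{n+1,K}$ is $\rho_{n+1}$ with its last factor $w$ replaced by $w_K$. Note that $\rho_0=1$ and $\rho_{n+1,1}=\rho_{n+1}$.

\begin{lem}\label{lem:rho}
For every $n\ge0$ and $K\ge1$:
\begin{enumerate}[(a)]
\item $|\rho_n|\le1$ everywhere on $\T^2$;
\item $\int|\rho_{n+1,K}-\rho_n|\le 2K/L$. In particular, $\int|\rho_{n+1}-\rho_n|\le 2/L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:J}, the vectors $v_n=W_n\,(J_n,J_{n-1})^T$ satisfy $v_0=(1,0)^T$ and
\[
v_{n+1}=A(x_n)\,v_n,\qquad A=\frac{p}{1+p^2}\begin{bmatrix}p&-1\\1&0\end{bmatrix}.
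\]
The squares of the entries of $A$ add up to $(p^4+2p^2)/(1+p^2)^2\le1$. So $A$ does not increase Euclidean length, and $|\rho_n|\le|v_n|\le1$.

(b) Multiply \eqref{eq:J} by $W_nw_K(x_n)$. With the convention $\rho_{-1}=0$, this gives
\[
\rho_{n+1,K}-\rho_n=-\big(1-p(x_n)w_K(x_n)\big)\rho_n-w_K(x_n)\,w(x_{n-1})\,\rho_{n-1}.
\]
We apply (a), \eqref{eq:unif} and Lemma~\ref{lem:w}(b). The modulus of the first term has integral at most $K/L$. By Cauchy--Schwarz, that of the second has integral at most $(\int w_K^2)^{1/2}(\int w^2)^{1/2}\le1/L$.
\end{proof}

\section{Integration by parts and correlation decay}\label{sec:corr}

In this section $g_0,g_1,\dots:\T^1\to\C$ are $C^1$ functions with $\|g_k\|_{C^1}\le1$, and
\[
P_n=\prod_{k=0}^{n-1}g_k(x_k),\qquad m_k=\int g_k.
\]

\subsection{Decorrelation from the past}

\begin{lem}\label{lem:ibp}
Let $h:\T^1\to\C$ be continuous with $\int h=0$. For every $n\ge0$,
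\[
\bigg|\int P_n\,\rho_n\,h(x_n)\bigg|\le\frac{14\,\|h\|}{\sqrt L}.
\]
\end{lem}

\begin{proof}
For $n=0$ the integral vanishes. Let $n\ge1$ and $K=\sqrt L$. Comparing both $\rho_n$ and $\rho_{n,K}$ with $\rho_{n-1}$ by Lemma~\ref{lem:rho}(b), we get
\[
\int|\rho_n-\rho_{n,K}|\le\frac2L+\frac{2K}L\le\frac4K.
\]
Since $|P_n|\le1$, it suffices to show that $I=\int P_n\,\rho_{n,K}\,h(x_n)$ satisfies $|I|\le10\|h\|/K$.

Put $u_k=g_kw$ for $k<n-1$, and $u_{n-1}=g_{n-1}w_K$. Then
\[
P_n\,\rho_{n,K}=J_n\prod_{k=0}^{n-1}u_k(x_k).
\]
Since $\int h=0$, the primitive $H(x)=\int_0^xh$ is a $C^1$ function on $\T^1$. It satisfies $\|H\|\le\|h\|$ and $J_nh(x_n)=D[H(x_n)]$. Integration by parts on $\T^2$ gives
\begin{align*}
I&=\int D[H(x_n)]\prod_{k=0}^{n-1}u_k(x_k)\\
&=-\sum_{k=0}^{n-1}\int H(x_n)\,\bigg[J_k\prod_{j=0}^{k-1}u_j(x_j)\bigg]\,u_k'(x_k)\prod_{j=k+1}^{n-1}u_j(x_j).
\end{align*}
The bracket equals $P_k\rho_k$, which has modulus at most $1$ by Lemma~\ref{lem:rho}(a). Using \eqref{eq:unif}, we obtain
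\[
|I|\le\|h\|\sum_{k=0}^{n-1}\bigg(\int|u_k'|\bigg)\prod_{j=k+1}^{n-1}\|u_j\|.
\]
By Lemma~\ref{lem:w}(a), we have $\|u_k\|\le\frac12$ and $\int|u_k'|\le\frac12+4\le5$ for $k<n-1$. The function $u_{n-1}$ satisfies the same bounds divided by $K$, and it occurs once in every summand. Therefore
\[
|I|\le\|h\|\sum_{k=0}^{n-1}\frac5K\,2^{-(n-1-k)}\le\frac{10\,\|h\|}K.\qedhere
\]
\end{proof}

\subsection{Correlation control}

We now remove the factors of $P_N$ one at a time.

\begin{prop}[Approximate independence]\label{prop:indep}
For every $N\ge1$,
\[
\bigg|\int\prod_{k=0}^{N-1}g_k(x_k)-\prod_{k=0}^{N-1}m_k\bigg|
\le\frac{4N}L+\frac{14}{\sqrt L}\sum_{k=0}^{N-1}\|g_k-m_k\|.
\]
\end{prop}

\begin{proof}
Let $a_n=\int P_n\rho_n$. Then $a_0=1$ and
\[
a_{n+1}-m_na_n=\int P_{n+1}\,(\rho_{n+1}-\rho_n)+\int P_n\,\rho_n\,\big(g_n(x_n)-m_n\big).
\]
By Lemmata~\ref{lem:rho}(b) and~\ref{lem:ibp}, the right-hand side has modulus at most $2/L+14\|g_n-m_n\|/\sqrt L$. Since $|m_n|\le1$, induction gives
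\[
\bigg|a_N-\prod_{k=0}^{N-1}m_k\bigg|\le\frac{2N}L+\frac{14}{\sqrt L}\sum_{k=0}^{N-1}\|g_k-m_k\|.
\]
Finally, $|\int P_N-a_N|\le\int|\rho_0-\rho_N|\le2N/L$, again by Lemma~\ref{lem:rho}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By homogeneity we may assume $\|\phi\|_{C^1}=\|\psi\|_{C^1}=1$. Apply Proposition~\ref{prop:indep} with $N=n+1$, $g_0=\psi$, $g_n=\phi$, and $g_k=1$ for $0<k<n$. Only $k=0$ and $k=n$ contribute to the sum, each at most $2$. The resulting bound is $4(n+1)L^{-1}+56L^{-1/2}\le60(nL^{-1}+L^{-1/2})$.
\end{proof}

\section{Central Limit Theorem}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Let $S_N=\sum_{k=0}^{N-1}\phi(x_k)$. Fix $t\in\R$, and put
\[
g=e^{it\phi/\sqrt N},\qquad m=\int g.
\]
Since $N\to\infty$, we have $\|g\|_{C^1}\le1$ for all large $L$. Moreover, $\|g-m\|\le2\|g-1\|\le2|t|\,\|\phi\|/\sqrt N$. Proposition~\ref{prop:indep}, with every $g_k$ equal to $g$, gives
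\[
\bigg|\int e^{itS_N/\sqrt N}-m^N\bigg|\le\frac{4N}L+28\,|t|\,\|\phi\|\sqrt{\frac NL},
\]
which tends to $0$. By Taylor's formula and $\int\phi=0$,
\[
m=1-\frac{t^2\sigma^2}{2N}+O(N^{-3/2}),
\]
so $m^N\to e^{-t^2\sigma^2/2}$. L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Diffusive limit for the slow-fast system}\label{sec:diff}

\begin{proof}[Proof of Theorem~\ref{thm:diffusion}]
Let $L=\e^{-\alpha}$ and $N=N(\e)=\lfloor L^{2/\alpha}\rfloor$. As $\e\to0$ we have $N\to\infty$ and $\e\sqrt N\to1$, and $N/L\to0$ because $\alpha>2$. By Theorem~\ref{thm:CLT} with $\phi(x)=\sin(2\pi x)$, the law of
\[
\Delta_\e(x,y)=\e\sum_{k=0}^{N-1}\sin(2\pi x_k)
\]
under Lebesgue measure on $\T^2$ converges weakly to $\Nc(0,\frac12)$.

The conjugacy between $G_\e$ and $F_L$ does not change the $x$-coordinate. Hence
\[
Z^N_\e-Z=\Delta_\e(X,Y_\e),\qquad Y_\e=\e^{-(1+\alpha)}Z\ (\operatorname{mod}1).
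\]
The variable $\e^{-(1+\alpha)}Z$ is independent of $X$, and is uniform on an interval of length $\ell=(b-a)\e^{-(1+\alpha)}$. Such an interval covers each point of $\T^1$ between $\ell-1$ and $\ell+1$ times. So the density of $(X,Y_\e)$ on $\T^2$ differs from $1$ by at most $1/\ell$. The distribution functions of $Z^N_\e-Z$ and of $\Delta_\e$ under Lebesgue measure therefore differ by at most $1/\ell$, which tends to $0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Blu}
A.~Blumenthal,
\emph{Statistical properties for compositions of standard maps with increasing coefficient},
arXiv:1710.09058 (2017).

\bibitem{BDZ}
A.~Blumenthal, J.~De Simoi and K.~Zhang,
\emph{Diffusion limit for a slow-fast standard map},
arXiv:1806.06398 (2018).

\bibitem{Chi}
B.~V.~Chirikov,
\emph{A universal instability of many-dimensional oscillator systems},
Phys. Rep. \textbf{52} (1979), 263--379.

\bibitem{LY}
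A.~Lasota and J.~A.~Yorke,
\emph{On the existence of invariant measures for piecewise monotonic transformations},
Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{NP}
I.~Nourdin and G.~Poly,
\emph{Convergence in total variation on Wiener chaos},
Stochastic Process. Appl. \textbf{123} (2013), 651--674.

\bibitem{OAI}
OpenAI,
\emph{Positive metric entropy for the standard map at large parameters},
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Sli}
S.~Slijep\v{c}evi\'c,
\emph{Positivity of metric entropy of the standard map at large parameters},
arXiv:2611.09361 (2026).

\end{thebibliography}

\end{document}
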